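\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[The Stefan problem with white noise]{Global solutions of the Stefan problem with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional two-phase Stefan problem in which each phase solves a reflected heat equation driven by space-time white noise. Solutions were known to exist up to a possible explosion time, when the noise vanishes linearly at the interface. We prove that there is no explosion if the speed of the interface is a monotone Lipschitz function of the two fluxes, as in the classical Stefan condition. We also determine how fast the noise has to vanish. If its size on the zero profile at distance $x$ from the interface is a non-decreasing function $\rho(x)$, there is a unique global solution when $\int_0^1\rho(x)^2x^{-2}dx<\infty$, and no solution on any time interval otherwise.
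\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The equation}
Two phases lie on either side of a moving point $p(t)$. Their profiles $v^1,v^2$ are functions of the distance $x\in[0,1]$ to this point. They solve, for $i=1,2$,
\begin{equation}\label{sp}
\left\{
\begin{array}{l}
\partial_t v^i=\kappa_i\partial_{xx}v^i-c_i(t)\partial_xv^i+b_i(x,v^i)+\sigma_i(x,v^i)\dot W^i+\eta^i,\\[2pt]
v^i\geq0,\qquad v^i(t,0)=v^i(t,1)=0,\qquad v^i(0,x)=v^i_0(x),\\[2pt]
c_1(t)=-c_2(t)=p'(t)=h\big(\partial_xv^1(t,0),\partial_xv^2(t,0)\big).
\end{array}\right.
\end{equation}
Here $\kappa_1,\kappa_2>0$, and $W^1,W^2$ are white noises on $[0,\infty)\times[0,1]$, in the sense of Walsh \cite{w}, for a common filtration satisfying the usual conditions. The measure $\eta^i$ acts only where $v^i=0$ and keeps $v^i$ nonnegative. In the frame at rest, the temperature at $y$ is $v^1(t,p(t)-y)$ to the left of $p(t)$ and $-v^2(t,y-p(t))$ to its right. This change of frame produces the transport terms. The system also describes a limit order book, with $p$ the price and $v^1,v^2$ the densities of buy and sell orders.

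Our standing assumption is
\begin{equation}\tag{$\cH$}
\left\{\begin{array}{l}
h:\R_+^2\to\R\hbox{ is Lipschitz-continuous, $b_i,\sigma_i$ are measurable,}\\
|b_i(x,0)|+|\sigma_i(x,0)|\leq C,\\
|b_i(x,r)-b_i(x,r')|+|\sigma_i(x,r)-\sigma_i(x,r')|\leq C|r-r'|.
\end{array}\right.
\end{equation}

Problem (\ref{sp}) was introduced by Hambly-Kalsi \cite{hk}. Its difficulty is that white noise makes the profiles non-differentiable, while the interface is moved by their derivatives. Assuming that $\sigma_i(x,0)=O(x)$, they constructed a unique solution up to a positive time at which the slopes may explode. We answer two questions left open by this result:

$\bullet$ does explosion occur under the Stefan condition?

$\bullet$ how fast must the noise vanish at the interface for this condition to make sense?

\subsection{Solutions}
For a continuous function $f$ on $[0,1]$ with $f(0)=f(1)=0$, we set, as in \cite{hk},
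$$\|f\|=\sup_{0<x\leq1}|f(x)|/x\in[0,\infty].$$
Let $\cX$ be the Banach space of those $f$ with $\|f\|<\infty$, and let $\cD$ be its closed subspace of functions differentiable at $0$. The uniform norm is written $|f|_\infty$, so that $|f|_\infty\leq\|f\|$. The scalar product of $L^2([0,1])$ is written $\la\cdot,\cdot\ra$. The initial conditions $v^1_0,v^2_0$ are always nonnegative elements of $\cD$.

\begin{defi}\label{def}
Let $\tau$ be a bounded stopping time. A pair $v=(v^1,v^2)$ of continuous adapted nonnegative random fields, vanishing at $x=0$ and $x=1$, is a {\bf solution on} $[0,\tau]$ if the following holds a.s. for $i=1,2$.

(a) We have $v^i(t)\in\cD$ for a.e. $t\leq\tau$, and $\int_0^\tau\|v^i(t)\|^8dt<\infty$. The last line of (\ref{sp}) thus defines $c_i(t)$ for a.e. $t$.

(b) There is a nonnegative Radon measure $\eta^i$ on $[0,\tau]\times(0,1)$, carried by $\{v^i=0\}$, such that for $\varphi\in C_c^\infty((0,1))$ and $t\leq\tau$,
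\begin{align}\label{weak}
\la v^i(t),\varphi\ra={}&\la v^i_0,\varphi\ra+\int_0^t\big[\la v^i(s),\kappa_i\varphi''+c_i(s)\varphi'\ra+\la b_i(\cdot,v^i(s)),\varphi\ra\big]ds\\
&+\int_0^t\!\int_0^1\varphi(y)\big[\sigma_i(y,v^i(s,y))W^i(ds,dy)+\eta^i(ds,dy)\big].\nonumber
\end{align}
A {\bf global} solution is a solution on $[0,T]$ for every $T>0$.
\end{defi}

The exponent $8$ is only a convenience. The solutions we construct satisfy (a) with every finite exponent, and our non-existence result holds with the exponent $2$.

\subsection{Global existence and the threshold for the noise}
We use two further conditions. The first says that each phase pushes the interface toward the other one:
\begin{equation}\tag{$\cM$}
h(a_1,a_2)\hbox{ is non-decreasing in $a_1$ and non-increasing in $a_2$.}
\end{equation}
The second concerns the noise near the interface:
\begin{equation}\tag{$\cI$}
|\sigma_1(x,0)|+|\sigma_2(x,0)|\leq\rho(x)\hbox{ for a non-decreasing $\rho$ with }\int_0^1\frac{\rho(x)^2}{x^2}dx<\infty.
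\end{equation}

\begin{theo}\label{global}
Assume $(\cH)$, $(\cM)$ and $(\cI)$.

(i) Problem (\ref{sp}) has a global solution $v$. Every solution on an interval $[0,\tau]$, with the same initial condition and noises, coincides with $v$ there.

(ii) Almost surely, $\int_0^T(\|v^1(t)\|+\|v^2(t)\|+|p'(t)|)^rdt<\infty$ for all $T>0$ and $r\geq1$.

(iii) If $|\sigma_i(x,0)|\leq Cx^\theta$ for $i=1,2$ and some $\theta>1/2$, then a.s. $t\mapsto v^i(t)$ is continuous from $[0,\infty)$ to $\cD$, and $p$ is of class $C^1$.
\end{theo}

\begin{theo}\label{none}
Assume $(\cH)$, and that $\int_0^1\sigma_i(x,0)^2x^{-2}dx=\infty$ for some $i$. If (\ref{sp}) has a solution on $[0,\tau]$, then $\tau=0$ a.s. This remains true if the exponent $8$ of Definition \ref{def} is replaced by $2$.
\end{theo}

Together, these theorems give an exact criterion.

\begin{cor}\label{iff}
Assume $(\cH)$, $(\cM)$, and that $x\mapsto|\sigma_i(x,0)|$ is non-decreasing for $i=1,2$. Then (\ref{sp}) has a solution on a non-trivial time interval if and only if
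$$\int_0^1\frac{\sigma_1(x,0)^2+\sigma_2(x,0)^2}{x^2}dx<\infty,$$
and in this case the solution is unique and global.
\end{cor}

The earlier results are as follows.

\smallskip
$\bullet$ Without noise, global classical solvability in one dimension is well known, see Meirmanov \cite{m}. The usual estimates bear on the derivatives of the temperature inside the phases, which do not exist here.

\smallskip
$\bullet$ Barbu-Da Prato \cite{bd} solved the enthalpy formulation with additive noise by monotonicity methods. This gives generalized solutions, but not an interface moving according to the Stefan condition.

\smallskip
$\bullet$ Kim-Zheng-Sowers \cite{kzs} and Keller-Ressel and M\"uller \cite{km} treated a sharp interface with spatially colored noise. For the Stefan condition, their solutions are constructed up to a stopping time. Zheng \cite{z} considered a white noise vanishing faster than linearly at the interface.

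\smallskip
$\bullet$ The closest work is \cite{hk}, described above. It also gives numerical evidence that linear decay of the noise is close to necessary.

\smallskip
To our knowledge, non-explosion under the Stefan condition was not known for any non-trivial class of white noise coefficients.

\smallskip
{\it Example 1.} The Stefan condition is $h(a_1,a_2)=\gamma_1a_1-\gamma_2a_2$ with $\gamma_1,\gamma_2\geq0$. It satisfies $(\cM)$. When $\sigma_i(x,0)=O(x)$, Theorem \ref{global}-(iii) shows that the explosion time of \cite{hk} is infinite, whatever the size of the data.

\smallskip
{\it Example 2.} For $\sigma_i(x,0)=x^\theta$, solutions exist exactly when $\theta>1/2$. For $\sigma_i(x,0)=\sqrt x\,(\log(e/x))^{-\alpha}$, they exist exactly when $\alpha>1/2$.

\smallskip
{\it Example 3.} Condition $(\cM)$ cannot be dropped, because of the explosion of supercooled solutions found by Sherman \cite{sh}. Take $b_i=\sigma_i=0$, $\kappa_1=1$ and $h=-a_1$. Put $a(t)=\partial_xv^1(t,0)$ and $I(t)=\int_0^1(1-x)^2v^1(t,x)dx$. Approximating $(1-x)^2$ by test functions in (\ref{weak}) gives $I'\geq2I+a(2I-1)$. If $I(0)>1/2$, then $I$ grows exponentially, whereas $v^1\leq|v^1_0|_\infty$ by the maximum principle. So there is no global solution.

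\subsection{Method and plan of the paper}
We write the reflection through the obstacle problem of Nualart-Pardoux \cite{np} and solve locally by a fixed point argument, following Xu-Zhang \cite{xz} and \cite{hk}. Under $(\cI)$, we have no bound on the slope of the noise that is uniform in time. We replace it by an $L^r$ estimate for the obstacle problem (Section \ref{obs}) and a maximal inequality for the noise (Section \ref{conv}). Both use non-tangential maximal functions, a tool from harmonic analysis, see Stein \cite{st}. Section \ref{loc} contains the local theory.

Explosion is ruled out in Section \ref{glob} by the rescaling method of Gidas-Spruck \cite{gs}. We bound the profiles independently of the motion of the interface. Zooming in near an explosion then removes the noise and the reflection. It leaves a non-zero bounded ancient solution of a deterministic Stefan problem, and we show that there is none. Theorem \ref{none} is proved in Section \ref{nec}. Three analytic lemmas are postponed to the appendix.

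\section{On the obstacle problem}\label{obs}

In this section and the next, we consider one phase and drop the index $i$. Let $P_t$ and $G_t(x,y)$ be the semigroup and the kernel of $\kappa\partial_{xx}$ on $[0,1]$ with Dirichlet conditions. Set $P_t\partial_xf(x)=-\int_0^1\partial_yG_t(x,y)f(y)dy$. By Lemma \ref{kernel},
\begin{equation}\label{sg}
\|P_tf\|\leq\|f\|,\qquad\|P_tf\|\leq Ct^{-1/2}|f|_\infty,\qquad\|P_t\partial_xf\|\leq Ct^{-1/2}\|f\|.
\end{equation}
The map $f\mapsto f(x)/x$ turns $P_t$ into the Dirichlet heat semigroup of the unit ball of $\R^3$, acting on radial functions. In particular, $P_t$ is strongly continuous on $\cD$.

Let $\cZ_T$ be the set of continuous functions $z$ on $[0,T]\times[0,1]$ with $z(t,0)=z(t,1)=0$ and $z(0,x)\geq0$. We recall \cite[Theorem 1.4]{np}. For $z\in\cZ_T$, there is a unique pair $(w,\eta)$ such that $w$ is continuous and vanishes for $t=0$ and for $x\in\{0,1\}$, $\eta$ is a nonnegative Radon measure on $[0,T]\times(0,1)$, and
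$$\partial_tw=\kappa\partial_{xx}w+\eta\ \hbox{ weakly},\qquad z+w\geq0,\qquad\int(z+w)d\eta=0.$$
Moreover, $w$ is the limit as $\e\to0$ of the solutions to $\partial_tw_\e=\kappa\partial_{xx}w_\e+\e^{-1}(z+w_\e)^-$.

We put $\Gamma z=z+w$. By uniqueness, $\Gamma z(t)$ depends only on $z$ up to time $t$, and $\Gamma z=z$ if $z\geq0$. Write $\Gamma_s$ for the same map with initial time $s$, and set $z^{(s)}(t)=z(t)-P_{t-s}z(s)$. Uniqueness also gives
\begin{equation}\label{restart}
\Gamma z=\Gamma_s\big(P_{\cdot-s}[\Gamma z(s)]+z^{(s)}\big)\quad\hbox{on }[s,T].
\end{equation}
Finally we define, for $t\in\R$ and with $\sup\emptyset=0$,
$$z^*(t)=\sup\big\{|z(s,x)|/x\;:\;0<x\leq1,\ s\in[0,T],\ |s-t|\leq4x^2\big\}.$$

Points (i) and (iii) below are due to \cite{hk}, and we include short proofs. Point (ii) is what allows us to reach $(\cI)$.

\begin{pro}\label{gamma}
Let $z,\tilde z\in\cZ_T$.

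(i) For $t\leq T$, $\|\Gamma z(t)-\Gamma\tilde z(t)\|\leq2\sup_{s\leq t}\|z(s)-\tilde z(s)\|$. The same holds for $|\cdot|_\infty$.

(ii) For $r\geq1$, $\int_0^T\|\Gamma z(t)-\Gamma\tilde z(t)\|^rdt\leq C\int_\R[(z-\tilde z)^*(t)]^rdt$, where $C$ depends only on $r,\kappa$.

(iii) If $z\in C([0,T],\cD)$, then $\Gamma z\in C([0,T],\cD)$.
\end{pro}

\begin{proof}
{\it Step 1.} Let $\Phi$ be smooth, with $\partial_t\Phi\geq\kappa\partial_{xx}\Phi$ and $|z-\tilde z|\leq\Phi$. We claim that $|w-\tilde w|\leq\Phi$. On the set $O=\{w-\tilde w>\Phi\}$, we have $z+w>\tilde z+\tilde w\geq0$, so that $\eta(O)=0$. Hence $w-\tilde w-\Phi$ is a subsolution of the heat equation in $O$, and $O$ is empty by Lemma \ref{mp}. The claim follows by symmetry. Taking for $\Phi$ a multiple of $x$, or a constant, we get (i).

\smallskip
{\it Step 2.} We build a barrier for (ii). Call a smooth function $\Psi\geq0$ admissible if $\partial_t\Psi\geq\kappa(\partial_{xx}\Psi+2x^{-1}\partial_x\Psi)$. This means that $x\Psi$ is a supersolution of the heat equation. Sums of admissible functions are admissible. If $\Psi$ is admissible, so is $(\e+\Psi)^{1/r}$, by concavity.

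Call $I=[j4^{-k},(j+1)4^{-k})$, where $j\in\Z$ and $k\geq0$, an interval of generation $k$. Fix a smooth non-decreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $\vartheta=2+4^kt-j$, set
$$H_I(t,x)=3^{3/2}e^{1/(8\kappa)}\,\chi(\vartheta)\,\vartheta^{-3/2}\exp\Big(-\frac{4^kx^2}{4\kappa\vartheta}\Big).$$
This is a three-dimensional heat kernel multiplied by a non-decreasing function of time, so it is admissible. Moreover,
\begin{equation}\label{HI}
H_I\geq1\ \hbox{ on }I\times[0,2^{-k}],\qquad\int_\R\sup_xH_I(t,x)\,dt\leq C|I|.
\end{equation}
Let $I_k(t)$ be the interval of generation $k$ containing $t$. Put $N_{-1}=0$ and
$$N_k(t)=\max_{l\leq k}\,\sup\big\{|z-\tilde z|(s,x)/x\;:\;s\in I_l(t)\cap[0,T],\ 2^{-l-1}<x\leq2^{-l}\big\}.$$
Then $N_k\leq(z-\tilde z)^*$. On an interval $I$ of generation $k$, the function $N_k^r-N_{k-1}^r$ equals a constant $\lambda_I\geq0$. Only finitely many of these constants are non-zero in each generation, and by telescoping,
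\begin{equation}\label{tele}
\sum_I\lambda_I|I|\leq\int_\R[(z-\tilde z)^*(t)]^rdt.
\end{equation}
Let $\Psi_n$ be the sum of $\lambda_IH_I$ over the generations $0,\dots,n$. If $t\in[0,T]$ and $2^{-k-1}<x\leq2^{-k}$ with $k\leq n$, then (\ref{HI}) gives
$$\Psi_n(t,x)\geq\sum_{l\leq k}\lambda_{I_l(t)}=N_k(t)^r\geq\big(|z-\tilde z|(t,x)/x\big)^r.$$
Given $\e>0$, choose $n$ such that $|z-\tilde z|\leq\e$ for $x\leq2^{-n-1}$. Step 1 applies to $\Phi=\e+x(\e+\Psi_n)^{1/r}$. Letting $\e\to0$, we find
$$\|w(t)-\tilde w(t)\|^r\leq\sum_I\lambda_I\sup_xH_I(t,x).$$
We integrate in $t$ and use (\ref{HI}) and (\ref{tele}). Since $\|z(t)-\tilde z(t)\|\leq(z-\tilde z)^*(t)$, this proves (ii).

\smallskip
{\it Step 3.} For (iii), approximate $z(t,x)/x$ uniformly by its Bernstein polynomials. This preserves the conditions at $t=0$ and $x=1$, so by (i) we may suppose that $z$ is smooth. Let $A$ be a bound for $|\partial_tz-\kappa\partial_{xx}z|$. Comparison with a constant in the penalized equation gives $z+w_\e\geq-\e A$. Hence $\eta$ has a density bounded by $A$, and $w(t)=\int_0^tP_{t-s}\eta(s)ds$ is continuous in $\cD$ by (\ref{sg}).
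\end{proof}

\section{Stochastic convolutions near the interface}\label{conv}

For a predictable field $S$, we write
$$Z_S(t,x)=\int_0^t\!\int_0^1G_{t-s}(x,y)S(s,y)W(ds,dy).$$
We work on a fixed interval $[0,T]$, and constants may depend on $T$. Set $K_t(x,y)=yG_t(x,y)/x$, extended by continuity to $x=0$. Then $Z_S(t,x)/x$ is the stochastic convolution of $S(s,y)/y$ with $K$. By Lemma \ref{kernel}, $K$ obeys the usual Gaussian bounds.

We first treat coefficients that vanish linearly. Put
$$\omega(z,\delta)=\sup\{\|z^{(s)}(t)\|\;:\;0\leq s\leq t\leq T,\ t-s\leq\delta\}.$$

\begin{lem}\label{mult}
Suppose that $|S(s,y)|\leq A_sy$ with $\E\int_0^TA_s^8ds<\infty$. Then $Z_S\in C([0,T],\cD)$ a.s., and
$$\E[\omega(Z_S,\delta)^8]\leq m(\delta)\,\E\int_0^TA_s^8ds,$$
where $m$ is bounded, does not depend on $S$, and tends to $0$ with $\delta$. In particular, $\E[\sup_{[0,T]}\|Z_S(t)\|^8]\leq C\,\E\int_0^TA_s^8ds$.
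\end{lem}

\begin{proof}
We use the factorization method of Da Prato-Kwapie\'n-Zabczyk \cite{dkz}. Set
$$U(r,x)=\int_0^r\!\int_0^1(r-s)^{-1/5}K_{r-s}(x,y)\frac{S(s,y)}yW(ds,dy).$$
The Burkholder inequality gives $\E|U(r,x)|^8\leq C\,\E(\int_0^r(r-s)^{-9/10}A_s^2ds)^4$. By the Young inequality, $\E\int_0^T|U(r)|_{L^8}^8dr\leq C\,\E\int_0^TA_s^8ds$. Since $K$ has the semigroup property,
$$\frac{Z_S(t,x)}x=\frac{\sin(\pi/5)}\pi\int_0^t(t-r)^{-4/5}\int_0^1K_{t-r}(x,y)U(r,y)\,dy\,dr.$$
The inner integral is at most $C(t-r)^{-1/16}|U(r)|_{L^8}$, and $r^{-4/5-1/16}$ belongs to $L^{8/7}([0,T])$. So $Z_S(t,x)/x$ is continuous on $[0,T]\times[0,1]$. The same formula yields
$$\|Z_S^{(s)}(t)\|\leq C\int_0^t\big|(t-r)^{-4/5}-\one_{r<s}(s-r)^{-4/5}\big|\,(t-r)^{-1/16}\,|U(r)|_{L^8}dr.$$
The $L^{8/7}$ norm of the deterministic factor is bounded. By dominated convergence, it tends to $0$ with $t-s$, uniformly in $s$. The H\"older inequality ends the proof.
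\end{proof}

We next treat the additive part of the noise. Its slope at the interface is a sum of independent contributions, one for each dyadic distance to the interface.

\begin{lem}\label{add}
Let $S=S(y)$ be deterministic and bounded, and set $\e_j=2^{j/2}\sup\{|S(y)|:2^{-j-1}<y\leq2^{-j}\}$ for $j\geq0$.

(i) For $r\geq2$, $\E\int_\R Z_S^*(t)^rdt\leq C_r(\sum_j\e_j^2)^{r/2}$.

(ii) If $|S(y)|\leq Cy^\theta$ with $\theta>1/2$, then $Z_S\in C([0,T],\cD)$ a.s.
\end{lem}

\begin{proof}
Since $S$ is bounded, $Z_S$ has a version in $\cZ_T$, see \cite{w}. Write $F(s,x)=Z_S(s,x)/x=\sum_jF_j(s,x)$, where $F_j$ comes from the restriction of $S$ to $(2^{-j-1},2^{-j}]$. The $F_j$ are independent centered Gaussian fields, defined also at $x=0$. On the $j$-th interval, $|S(y)/y|^2\leq4\cdot2^j\e_j^2$.

\smallskip
{\it Step 1.} Let $d=|x-x'|+|s-s'|^{1/2}$. We check that
\begin{align}
\E|F_j(s,x)-F_j(s',x')|^2&\leq C\e_j^2\,2^jd,\label{inc}\\
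\E|F_j(s,x)|^2&\leq C\e_j^2\min\{1,(2^jx)^{-4}\}.\label{var}
\end{align}
By Lemma \ref{kernel}, the squared $L^2(dy)$ norms of $K_u$, $\partial_xK_u$ and $\partial_uK_u$ are at most $Cu^{-1/2}$, $Cu^{-3/2}$ and $Cu^{-5/2}$. Using the first bound for $u\leq d^2$ and the other two for $u>d^2$, we get (\ref{inc}).

By (\ref{gauss}), $K_u(0,y)\leq Cyu^{-1}e^{-cy^2/u}$, so that $\int_0^\infty K_u(0,y)^2du\leq C$. This gives (\ref{var}) for $x=0$, and then for $x\leq2^{1-j}$ by (\ref{inc}). For $x\geq2y$, we use $G_u(x,0)=0$ and (\ref{gauss}) to get $K_u(x,y)\leq Cy^2x^{-1}u^{-1}e^{-cx^2/u}$. Hence $\int_0^\infty K_u(x,y)^2du\leq C(y/x)^4$, which gives (\ref{var}) for $x>2^{1-j}$.

Under the assumption of (ii), summing (\ref{inc}) and (\ref{var}) over $j$ bounds the variance of the increments of $F$ by a positive power of $d$. The Kolmogorov criterion then proves (ii).

\smallskip
{\it Step 2.} Fix $t\in[0,T]$ and put $\xi_k=\sum_{j\leq k+1}F_j(t,0)$. This is a Gaussian martingale, so $\E\sup_k|\xi_k|^r\leq C(\sum_j\e_j^2)^{r/2}$ by (\ref{var}) and the Doob inequality. We compare $F$ with $\xi_k$ on the box
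$$Q_k=\{(s,x)\;:\;s\in[0,T],\ |s-t|\leq4^{1-k},\ 2^{-k-1}<x\leq2^{-k}\}.$$
For $j\leq k+1$, we apply (\ref{inc}) to $F_j-F_j(t,0)$. For $j\geq k+2$, we apply (\ref{var}) to $F_j$, and the geometric mean of (\ref{inc}) and (\ref{var}) to its increments. With $\delta_k=\sum_j2^{-|j-k|/2}\e_j$, we obtain on $Q_k$
$$\E|F(s,x)-\xi_k|^2\leq C\delta_k^2,\qquad\E|F(s,x)-F(s',x')|^2\leq C\delta_k^2(2^kd)^{1/2}.$$
After rescaling $Q_k$ to unit size, the Kolmogorov criterion gives $\E\sup_{Q_k}|F-\xi_k|^r\leq C\delta_k^r$. Consequently,
$$\E Z_S^*(t)^r\leq C\,\E\sup_k|\xi_k|^r+C\sum_k\delta_k^r\leq C\Big(\sum_j\e_j^2\Big)^{r/2},$$
where we used the Young inequality and $r\geq2$. Finally, $Z_S^*$ vanishes outside $[-4,T+4]$. It is at most $Z_S^*(0)$ for $t<0$ and at most $Z_S^*(T)$ for $t>T$. This proves (i).
\end{proof}

\section{Local existence theory}\label{loc}

We assume here $(\cH)$ and $(\cI)$. The objects $P_t$, $\Gamma$ and $Z_S$ attached to phase $i$ are built with $\kappa_i$ and $W^i$. Let $Z^i=Z_{\sigma_i(\cdot,0)}$, and set
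$$V^i=\Gamma Z^i,\qquad B(t)=1+\|V^1(t)\|+\|V^2(t)\|.$$
These processes do not depend on the interface. As $\rho$ is non-decreasing, $\sum_{j\geq1}2^j\rho(2^{-j})^2\leq2\int_0^1\rho(x)^2x^{-2}dx$. Lemma \ref{add}-(i) and Proposition \ref{gamma}-(ii) thus give
\begin{equation}\label{B}
\E\int_0^TB(t)^rdt<\infty\quad\hbox{for all }T>0,\ r\geq1.
\end{equation}

Replace $\sigma_i(x,0)$ by $\sigma_i(x,0)\one_{x>2^{-m}}$, and call $Z^i_m$ the resulting convolution. By Lemma \ref{add}, $Z^i_m$ is continuous in $\cD$, and $\int[(Z^i-Z^i_m)^*]^2dt\to0$ a.s. along a subsequence. Proposition \ref{gamma} and the closedness of $\cD$ now imply the following. Almost surely, for every $Y\in C([0,T],\cD)$ with $Y(0)\geq0$,
\begin{equation}\label{slope}
\Gamma(Z^i+Y)(t)\in\cD\hbox{ for a.e. }t,\qquad\|\Gamma(Z^i+Y)(t)-V^i(t)\|\leq2\sup_{s\leq t}\|Y(s)\|\hbox{ for all }t.
\end{equation}

We will often combine (\ref{sg}) with the H\"older inequality
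\begin{equation}\label{hol}
\int_s^t(t-u)^{-1/2}\alpha(u)\beta(u)du\leq C(t-s)^{1/4}|\alpha|_{L^8([s,t])}|\beta|_{L^8([s,t])}.
\end{equation}
Given $v$ satisfying Definition \ref{def}-(a), put $S^i(s,y)=\sigma_i(y,v^i(s,y))-\sigma_i(y,0)$ and
\begin{equation}\label{Y}
\begin{aligned}
R^i(t)&=\int_0^tP_{t-s}b_i(\cdot,v^i(s))ds+Z_{S^i}(t),\\
Y^i(t)&=P_tv^i_0-\int_0^tc_i(s)P_{t-s}\partial_xv^i(s)ds+R^i(t).
\end{aligned}
\end{equation}
We have $|S^i(s,y)|\leq C\|v^i(s)\|y$. By (\ref{sg}), (\ref{hol}), Lemma \ref{mult} and localization, $Y^i$ is continuous in $\cD$. The field $Z^i+Y^i$ solves the heat equation whose source terms are those of (\ref{sp}) without $\eta^i$. By uniqueness for the obstacle problem, $v$ is therefore a solution if and only if
\begin{equation}\label{fix}
v^i=\Gamma(Z^i+Y^i),\qquad i=1,2.
\end{equation}

\begin{pro}\label{local}
There are a stopping time $\tau^*>0$ and a pair $v$ defined on $[0,\tau^*)$, which is a solution on $[0,\tau]$ for every bounded stopping time $\tau<\tau^*$. Any solution agrees with $v$ as long as both are defined. The process
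$$M(t)=\max_{i=1,2}\|v^i(t)-V^i(t)\|$$
is locally bounded on $[0,\tau^*)$, and a.s. unbounded on the event $\{\tau^*<\infty\}$.
\end{pro}

\begin{proof}
We solve (\ref{Y})--(\ref{fix}) for $Y=(Y^1,Y^2)$. Let $\pi_n$ be the radial retraction of $\cD^2$ onto its ball of radius $n$, which is $2$-Lipschitz. Let $\theta_n$ be the time at which $\int_0^tB^8ds$ reaches $n$. By (\ref{B}), $\theta_n\to\infty$.

Given an adapted $Y\in L^8(\Omega,C([0,T],\cD^2))$ with $Y(0)=v_0$, put $v^i=\Gamma(Z^i+(\pi_nY)^i)$. Define $\Lambda Y$ by (\ref{Y}), with all the integrands multiplied by $\one_{s\leq\theta_n}$. By (\ref{slope}), $c_i$ is well defined and $\|v^i\|+|c_i|\leq C(B+n)$. So $\Lambda$ maps this set of processes into itself.

For two such processes, let $D(t)=\sup_{s\leq t}\|Y(s)-\tilde Y(s)\|$. Proposition \ref{gamma}-(i) gives $\|v^i-\tilde v^i\|+|c_i-\tilde c_i|\leq CD$, whence $\|c_iv^i-\tilde c_i\tilde v^i\|\leq C(B+n)D$. From (\ref{sg}), (\ref{hol}) and Lemma \ref{mult}, we deduce
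$$\E\sup_{s\leq t}\|\Lambda Y(s)-\Lambda\tilde Y(s)\|^8\leq C_{n,T}\int_0^t\E[D(s)^8]ds.$$
Hence $\Lambda$ has a unique fixed point. The same estimate, stopped, shows that any solution of (\ref{Y})--(\ref{fix}) agrees with it until $\theta_n$ or until its norm reaches $n$. Patching these fixed points gives $Y$ on a maximal interval $[0,\tau^*)$, and $\|Y\|$ is unbounded if $\tau^*<\infty$. By (\ref{slope}), $M$ is locally bounded.

Finally, set
\begin{equation}\label{taun}
\tau_n=\tau^*\wedge\inf\{t<\tau^*:M(t)>n\}.
\end{equation}
Before $\tau_n$, we have $\|v^i\|\leq B+n$. So the right-hand side of (\ref{Y}), with its integrands stopped at $\tau_n$, is continuous in $\cD$ on $[0,\infty)$. On the event $\{\tau_n=\tau^*<\infty\}$, the process $\|Y\|$ would thus be bounded. This event is therefore negligible for every $n$.
\end{proof}

\section{Absence of explosion}\label{glob}

We start with a bound that does not involve the speed of the interface.

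\begin{lem}\label{sup}
In the setting of Proposition \ref{local}, $\E[\sup_{t<\tau^*\wedge T}|v^i(t)|_\infty^8]<\infty$ for all $T$.
\end{lem}

\begin{proof}
We drop the index $i$. Let $\zeta\leq T$ be a stopping time, smaller than $\tau^*$, up to which $v$ is bounded by a constant. Put $X(t)=\int_0^{t\wedge\zeta}c(s)ds$, and let $\bar G$ be the heat kernel of $\kappa\partial_{xx}$ on $\R/\Z$. Define
$$U(t,x)=\int_0^{t\wedge\zeta}\!\!\int_0^1\bar G_{t-s}(x-y+X(s))\big[\sigma(y,v(s,y))W(ds,dy)+b(y,v(s,y))dyds\big].$$
The integrand is predictable, and the shift $X(s)$ does not change the $L^r(dy)$ norms of the kernel. The factorization used in Lemma \ref{mult} therefore shows that $U$ is continuous, with
\begin{equation}\label{U}
\E\sup_{s\leq t}|U(s)|_\infty^8\leq C\int_0^t\big(1+\E|v(s\wedge\zeta)|_\infty^8\big)ds,\qquad t\leq T,
\end{equation}
where $C$ depends neither on $c$ nor on $\zeta$.

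Set $\tilde U(t,x)=U(t,x-X(t))$. The It\^o formula for its Fourier coefficients shows that, up to time $\zeta$,
$$\partial_t\tilde U=\kappa\partial_{xx}\tilde U-c\,\partial_x\tilde U+b(x,v)+\sigma(x,v)\dot W.$$
So $w=v-\tilde U$ solves $\partial_tw=\kappa\partial_{xx}w-c\,\partial_xw$ in $\{v>0\}$. Lemma \ref{mp}, applied to this set, gives
$$|v(t)|_\infty\leq|v_0|_\infty+2\sup_{s\leq t}|U(s)|_\infty,\qquad t\leq\zeta.$$
We use (\ref{U}) and the Gronwall lemma, and then let $\zeta$ increase to $\tau^*\wedge T$.
\end{proof}

The next Liouville theorem is the only place where $(\cM)$ is needed. It rests on the classical maximum principle for the temperature gradient.

\begin{lem}\label{liou}
Let $h$ be Lipschitz-continuous, satisfy $(\cM)$, and vanish at $(0,0)$. Let $u^1,u^2$ be bounded nonnegative functions on $(-\infty,0]\times[0,\infty)$, vanishing at $x=0$. Assume that $g^i=\partial_xu^i$ is bounded and uniformly H\"older-continuous, and that
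$$\partial_tu^i=\kappa_i\partial_{xx}u^i-c_i\partial_xu^i\ \hbox{ weakly},\qquad c_1(t)=-c_2(t)=h(g^1(t,0),g^2(t,0)).$$
Then $u^1=u^2=0$.
\end{lem}

\begin{proof}
We use the Schauder estimates, the strong maximum principle and the Hopf lemma, see Lieberman \cite{l}. Since $c_ig^i$ is H\"older-continuous, $\partial_tu^i$ and $\partial_{xx}u^i$ are continuous up to $x=0$. The function $g^i$ solves the same equation as $u^i$ for $x>0$. As $\partial_tu^i(t,0)=0$,
\begin{equation}\label{robin}
\kappa_i\partial_xg^i(t,0)=c_i(t)g^i(t,0).
\end{equation}
Let $A_i=\sup g^i\geq0$. We claim that $h(A_1,A_2)\geq0$ implies $A_1=0$.

Suppose that $h(A_1,A_2)\geq0$ and $A_1>0$, and take $(t_m,x_m)$ with $g^1(t_m,x_m)\to A_1$. Assume first that $x_m\to\infty$ along a subsequence. Then $g^1(t_m+\cdot,x_m+\cdot)$ has a limit point which solves an equation of the same type on $(-\infty,0]\times\R$ and attains its maximum $A_1$ at $(0,0)$. This limit is constant. That is impossible, since the integrals of $g^1$ over space intervals are bounded by $\sup u^1$.

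So $(x_m)$ is bounded. Translating time by $t_m$ and extracting a subsequence, we obtain a new solution, denoted in the same way. It satisfies $g^1\leq A_1$, $g^2\leq A_2$ and $g^1(0,x_\infty)=A_1$ for some $x_\infty$. As before, $g^1$ cannot equal $A_1$ at a point with $x>0$. Hence $x_\infty=0$, and the Hopf lemma gives $\partial_xg^1(0,0)<0$. But by (\ref{robin}) and $(\cM)$,
$$\kappa_1\partial_xg^1(0,0)=h(A_1,g^2(0,0))A_1\geq h(A_1,A_2)A_1\geq0.$$
This proves the claim. Symmetrically, $h(A_1,A_2)\leq0$ implies $A_2=0$.

One of the two cases holds, say the first. Then $A_1=0$, so $h(A_1,A_2)\leq h(0,0)=0$, and $A_2=0$ as well. Each $u^i$ is thus non-increasing in $x$, nonnegative, and zero at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
It suffices to show that $\tau^*=\infty$ a.s. Point (i) then follows from Proposition \ref{local}, and (ii) from (\ref{B}) and the local boundedness of $M$. Point (iii) follows from (\ref{fix}), Lemma \ref{add}-(ii) and Proposition \ref{gamma}-(iii).

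Suppose that $\PP(\tau^*\leq T)>0$ for some $T$. On this event, the times $\tau_n$ of (\ref{taun}) are smaller than $\tau^*$, non-decreasing, and positive for large $n$. For a.e. $t<\tau_n$,
\begin{equation}\label{before}
\|v^i(t)\|\leq n+B(t),\qquad|c_i(t)|\leq C(n+B(t)).
\end{equation}

\smallskip
{\it Step 1: the noise is negligible at the time scale $n^{-2}$.} Apply Lemma \ref{mult} to $S^i\one_{s<\tau_n}$. By (\ref{before}) and (\ref{B}),
$$\E\big[\omega(Z_{S^i\one_{s<\tau_n}},Ln^{-2})^8\big]\leq Cn^8m(Ln^{-2})=o(n^8)\quad\hbox{for every }L.$$
The drift in $R^i$ is controlled by (\ref{sg}) and Lemma \ref{sup}. Along a subsequence, we thus have a.s. on $\{\tau^*\leq T\}$, for every $L$,
\begin{equation}\label{R}
\sup\big\{\|(R^i)^{(s)}(t)\|\;:\;\tau_n-Ln^{-2}\leq s\leq t\leq\tau_n\big\}=o(n).
\end{equation}
We fix an outcome in $\{\tau^*\leq T\}$ for which (\ref{R}) holds, the profiles are bounded by some $A$ on $[0,\tau^*)$, and $\int_0^TB^8dt$ and $\int[(Z^i)^*]^8dt$ are finite. The rest of the proof is deterministic, and constants may depend on this outcome.

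\smallskip
{\it Step 2: the profiles are steep shortly before $\tau_n$.} Let $\tau_n-\delta n^{-2}\leq s\leq\tau_n<t<\tau^*$. Apply (\ref{restart}) to $v^i$ and to $V^i$, and then Proposition \ref{gamma}-(i). This gives
$$n<\sup_{[s,t]}M\leq2M(s)+2\max_i\sup_{u\in[s,t]}\|(Y^i)^{(s)}(u)\|.$$
We let $t$ decrease to $\tau_n$, using the continuity of $Y$. For $u\leq\tau_n$, by (\ref{sg}), (\ref{hol}), (\ref{before}) and (\ref{R}),
$$\|(Y^i)^{(s)}(u)\|\leq C\int_s^u(u-r)^{-1/2}(n^2+B(r)^2)dr+o(n)\leq Cn\sqrt\delta+o(n).$$
So there is $\delta\in(0,1)$ such that, for large $n$,
\begin{equation}\label{steep}
\max_i\|v^i(s)\|\geq M(s)-B(s)\geq n/4-B(s)\quad\hbox{for }s\in[\tau_n-\delta n^{-2},\tau_n].
\end{equation}

\smallskip
{\it Step 3: removal of the noise and of the reflection.} For $t\leq0$ and $x\in[0,n]$, define
\begin{gather*}
u^i_n(t,x)=v^i(\tau_n+tn^{-2},x/n),\\
q^i_n(t)=n^{-1}c_i(\tau_n+tn^{-2}),\qquad B_n(t)=n^{-1}B(\tau_n+tn^{-2}).
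\end{gather*}
We keep the notation $\|f\|=\sup|f(x)|/x$ on $[0,n]$. The rescaling divides this norm by $n$ and leaves (\ref{sg}) unchanged. We have $\int B_n^8dt\leq Cn^{-6}$ and $|q^i_n|\leq C(1+B_n)$.

Fix an integer $L\geq3$. By averaging, there is $s\in[\tau_n-(L+1)n^{-2},\tau_n-Ln^{-2}]$ with
$$B(s)^8+\|Z^1(s)\|^8+\|Z^2(s)\|^8\leq Cn^2.$$
In particular $v^i(s)\in\cX$. Let $\bar v^i$ be the solution on $[s,\tau_n]$, given by Lemma \ref{lin}, of
$$\bar v^i(t)=P_{t-s}v^i(s)-\int_s^tc_i(r)P_{t-r}\partial_x\bar v^i(r)dr.$$
Then $0\leq\bar v^i\leq A$, so that $\Gamma_s\bar v^i=\bar v^i$. Let $\bar u^i_{n,L}$ be the rescaled version of $\bar v^i$. We claim that
\begin{equation}\label{close}
\lim_n\int_{-L}^0\|u^i_n(t)-\bar u^i_{n,L}(t)\|^8dt=0.
\end{equation}

We drop the index $i$ and introduce $\hat v=\Gamma_s(\bar v+Z^{(s)})$. The function $(Z^{(s)})^*$ is at most $Z^*+\|Z(s)\|$, and it vanishes outside $[-4,T+4]$. By Proposition \ref{gamma}-(ii),
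\begin{equation}\label{hat}
\int_s^{\tau_n}\|\hat v(t)-\bar v(t)\|^8dt\leq Cn^2.
\end{equation}
On the other hand, (\ref{restart}) and (\ref{fix}) give $v=\Gamma_s(\bar v+Z^{(s)}+R^{(s)}-J)$, where
$$J(t)=\int_s^tc(r)P_{t-r}\partial_x[v(r)-\bar v(r)]dr.$$
Hence $\|v(t)-\hat v(t)\|\leq2\sup_{[s,t]}\|J\|+o(n)$, by Proposition \ref{gamma}-(i) and (\ref{R}).

Let $s_n\in[-L-1,-L]$ be the rescaled value of $s$, and put $D_n(t)=\|u_n(t)-\bar u_{n,L}(t)\|$. This function belongs to $L^8([s_n,0])$. We bound $J$ by (\ref{sg}) and (\ref{hol}) in the rescaled variables, where $q_n$ is bounded in $L^8([s_n,0])$. We get
$$D_n(t)\leq e_n(t)+o(1)+C_L\Big(\int_{s_n}^tD_n(r)^8dr\Big)^{1/8},$$
where $\int e_n^8dt\leq Cn^{-4}$ by (\ref{hat}). The Gronwall lemma yields (\ref{close}).

\smallskip
{\it Step 4: passage to the limit.} The $L^8$ norms of $q^i_n$ on intervals of length $2$ are uniformly bounded. By Lemma \ref{lin}, the functions $\partial_x\bar u^i_{n,L}$ are bounded and H\"older-continuous on $[-L+1,0]\times[0,n]$, with constants independent of $n$ and $L$. By a diagonal extraction, $\bar u^i_{n,L}$ and $\partial_x\bar u^i_{n,L}$ converge locally uniformly on $[-L+1,0]\times[0,\infty)$, for every $L$. By (\ref{close}), the limits for different $L$ agree. They define functions $u^i$ on $(-\infty,0]\times[0,\infty)$ with values in $[0,A]$.

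The functions $h_n(a)=n^{-1}h(na)$ are uniformly Lipschitz-continuous. After a further extraction, they converge locally uniformly to a function $h_\infty$, which satisfies $(\cM)$ and vanishes at $(0,0)$. We have
$$q^1_n(t)=h_n(\partial_xu^1_n(t,0),\partial_xu^2_n(t,0)),$$
and the norm $\|\cdot\|$ controls the slope at $0$. So by (\ref{close}), $q^1_n$ converges in $L^8_{\rm loc}$ to $h_\infty(\partial_xu^1(t,0),\partial_xu^2(t,0))$. We may therefore pass to the limit in the linear equations. The pair $(u^1,u^2)$ satisfies the assumptions of Lemma \ref{liou}, whence $u^1=u^2=0$.

For $\ell>0$ and $t\in[-1,0]$, we have
$$\|\bar u^i_{n,3}(t)\|\leq\sup_{x\leq\ell}|\partial_x\bar u^i_{n,3}(t,x)|+A/\ell.$$
Letting $n\to\infty$ and then $\ell\to\infty$, we see that the left-hand side tends to $0$ uniformly in $t$. By (\ref{close}), $\int_{-1}^0\|u^i_n(t)\|^8dt\to0$. But (\ref{steep}) says that $\max_i\|u^i_n\|\geq1/4-B_n$ on $[-\delta,0]$, and $B_n\to0$ in $L^8$. This contradiction ends the proof.
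\end{proof}

\section{Non-existence}\label{nec}

\begin{proof}[Proof of Theorem \ref{none}]
Let $v$ be a solution on $[0,\tau]$, with the exponent $2$ in Definition \ref{def}-(a), and suppose that $\PP(\tau>0)>0$. Put $N=1+\|v^1\|+\|v^2\|$. Decreasing $\tau$, we may assume that $\int_0^\tau N^2ds\leq1$. By the Fubini theorem, there is $t>0$ such that $\Omega_0=\{t<\tau,\ N(t)<\infty\}$ has positive probability and
\begin{equation}\label{goodt}
\E\int_0^{t\wedge\tau}(t-s)^{-1/2}N(s)^2ds<\infty.
\end{equation}
We consider the phase for which the integral diverges, and drop its index.

\smallskip
{\it Step 1.} Fix a nonnegative $\psi\in C_c^\infty((0,1))$ with $\int x\psi(x)dx=1$, and put $\psi_m(x)=m^2\psi(mx)$. Then $x\psi_m(x)$ is a probability density on $[0,1/m]$, so that $|\la f,\psi_m\ra|\leq\|f\|$. Let $\varphi_m(s,y)=P_{t-s}\psi_m(y)$. This function is smooth and nonnegative, and it vanishes at $y=0$ and $y=1$.

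We use in (\ref{weak}) the time-dependent test function $\varphi_m$, cut off within distance $\e$ of the endpoints. The term containing $\eta$ is nonnegative, and we discard it. The cutoff adds to the second derivative a term of order $1/\e$ on a set of length $O(\e)$, where $v$ is uniformly small. Letting $\e\to0$, we get on $\Omega_0$
\begin{align*}
\xi_m:={}&\int_0^t\!\int_0^1\sigma(y,0)\varphi_m(s,y)W(ds,dy)\\
\leq{}&\la v(t),\psi_m\ra-\int_0^t\big\la P_{t-s}b(\cdot,v(s))-c(s)P_{t-s}\partial_xv(s),\psi_m\big\ra ds\\
&-\int_0^{t\wedge\tau}\!\!\int_0^1[\sigma(y,v(s,y))-\sigma(y,0)]\varphi_m(s,y)W(ds,dy).
\end{align*}
The first term is at most $N(t)$. By (\ref{sg}), the second is at most $C\int_0^t(t-s)^{-1/2}N(s)^2ds$. Since $y\varphi_m(s,y)$ is an average over $x$ of $K_{t-s}(x,y)$, the second moment of the third is bounded by a multiple of (\ref{goodt}). The variables $\xi_m^+\one_{\Omega_0}$ are therefore tight.

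\smallskip
{\it Step 2.} The variable $\xi_m$ is centered Gaussian. Call $s_m^2$ its variance. As $m\to\infty$, $\varphi_m(s,y)\to\partial_xG_{t-s}(0,y)$. For small $y$, formula (\ref{images}) gives $\partial_xG_u(0,y)\geq cy^{-2}$ when $y^2\leq u\leq2y^2$. By the Fatou lemma, for some $y_0>0$,
$$\liminf_ms_m^2\geq c\int_0^{y_0}\sigma(y,0)^2y^{-2}dy=\infty.$$
By (\ref{gauss}), the functions $\varphi_m$ are uniformly bounded on $\{y\geq\delta\}$, for each $\delta>0$. So the unit vectors $s_m^{-1}\sigma(y,0)\varphi_m(s,y)$ tend weakly to $0$ in $L^2([0,t]\times[0,1])$.

It follows that $\xi_m/s_m$ is asymptotically independent of any finite family of Wiener integrals of $W$. Approximating $\PP(\Omega_0\,|\,W)$ in $L^1$ by functions of such families, we obtain
$$\lim_m\PP(\Omega_0\cap\{\xi_m>s_m\})=\PP(\Omega_0)\int_1^\infty\frac{e^{-x^2/2}}{\sqrt{2\pi}}dx>0.$$
Since $s_m\to\infty$, this contradicts the tightness proved in Step 1.
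\end{proof}

\section{Appendix}

We begin with the kernel estimates. If $\gamma_t$ is the centered Gaussian density of variance $2\kappa t$, then
\begin{equation}\label{images}
G_t(x,y)=\sum_{n\in\Z}[\gamma_t(x-y+2n)-\gamma_t(x+y+2n)].
\end{equation}
This formula for $t\leq1$, and the eigenfunction expansion for $t\geq1$, give the standard bounds
\begin{equation}\label{gauss}
|\partial_t^i\partial_x^j\partial_y^kG_t(x,y)|\leq Ct^{-(1+2i+j+k)/2}e^{-c(x-y)^2/t},\qquad t>0.
\end{equation}
By scaling, they hold with the same constants on every interval $[0,\ell]$.

\begin{lem}\label{kernel}
The bounds (\ref{sg}) hold, and
$$|K_t|+\sqrt t\,|\partial_xK_t|+t|\partial_tK_t|+\sqrt t\,\frac yx|\partial_yG_t|\leq Ct^{-1/2}e^{-c(x-y)^2/t}.$$
\end{lem}

\begin{proof}
If $x\geq\sqrt t$, we use (\ref{gauss}) together with $y/x\leq1+|x-y|/\sqrt t$ and $1/x\leq t^{-1/2}$. If $x\leq\sqrt t$, we write $G_t(x,y)/x=\int_0^1\partial_xG_t(\lambda x,y)d\lambda$. We then use (\ref{gauss}) with $y\leq\sqrt t+|x-y|$ and $(\lambda x-y)^2\geq(x-y)^2/2-t$. This proves the displayed bound, which implies the third inequality of (\ref{sg}). The first inequality holds because $x$ is a supersolution. The second follows from $\|P_tf\|\leq|\partial_xP_tf|_\infty$ and (\ref{gauss}).
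\end{proof}

The maximum principle is used in the following form.

\begin{lem}\label{mp}
Let $O$ be a relatively open subset of $(0,T]\times(0,1)$, and let $c\in L^1([0,T])$. Suppose that $w$ is continuous on $\bar O$, and that $\partial_tw\leq\kappa\partial_{xx}w-c(t)\partial_xw$ weakly in $O$. Then $\sup_Ow\leq\sup_{\bar O\setminus O}w$.
\end{lem}

\begin{proof}
Test functions may be composed with the change of variable $x\mapsto x-\int_0^tc(s)ds$, as one sees by approximating $c$ in $L^1$. We may thus take $c=0$. Let $a>\sup_{\bar O\setminus O}w$ and $T'<T$. The set $\{w\geq a,\ t\leq T'\}$ is compact and lies in the interior of $O$. Near this set, the mollifications of $w$ are classical subsolutions converging uniformly to $w$. The classical maximum principle then gives $w\leq a$ for $t\leq T'$.
\end{proof}

The last lemma concerns the heat equation with a given transport term.

\begin{lem}\label{lin}
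On an interval $[0,\ell]$, let $u_0$ be continuous and vanish at both ends, with $\|u_0\|<\infty$ and $0\leq u_0\leq A$. Let $c\in L^8([0,T])$. The equation
$$u(t)=P_tu_0-\int_0^tc(s)P_{t-s}\partial_xu(s)ds$$
has a unique continuous solution with $\sup_{[0,T]}\|u(t)\|<\infty$, and $0\leq u\leq A$. If $2\leq t_0\leq T$ and $|c|_{L^8([t_0-2,t_0])}\leq A'$, then $\partial_xu$ is bounded and H\"older-continuous on $[t_0-1,t_0]\times[0,\ell]$, with constants depending only on $A,A',\kappa$.
\end{lem}

\begin{proof}
Consider the linear map given by the integral term, on a time interval of length $\delta$. By (\ref{sg}) and the H\"older inequality, its norm is at most $C\delta^{3/8}|c|_{L^8}$ with respect to $\sup_t\|u(t)\|$. By (\ref{gauss}), the same holds with respect to $\sup_t(|u(t)|_\infty+\sqrt t\,|\partial_xu(t)|_\infty)$. So the Picard iteration converges in both norms on short intervals, and this gives existence and uniqueness. Lemma \ref{mp}, applied to $u$ and $-u$, shows that $0\leq u\leq A$.

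Restarting the equation at times in $[t_0-2,t_0]$, we bound $|\partial_xu|$ on $[t_0-3/2,t_0]$ in terms of $A,A',\kappa$. By (\ref{gauss}), for $t\leq t'$,
$$|\partial_xP_tf(x)-\partial_xP_{t'}f(x')|\leq C\big(|x-x'|+|t-t'|^{1/2}\big)^{1/2}\,t^{-3/4}|f|_\infty.$$
Since $t^{-3/4}$ is locally in $L^{8/7}$, the equation restarted at $t_0-3/2$ yields the H\"older bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} V. Barbu, G. Da Prato, {\it The two phase stochastic Stefan problem}, Probab. Theory Relat. Fields 124, 544--560, 2002.

\bibitem{dkz} G. Da Prato, S. Kwapie\'n, J. Zabczyk, {\it Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics 23, 1--23, 1987.

\bibitem{gs} B. Gidas, J. Spruck, {\it A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6, 883--901, 1981.

\bibitem{hk} B. Hambly, J. Kalsi, {\it Stefan problems for reflected SPDEs driven by space-time white noise}, Stochastic Process. Appl. 130, 924--961, 2020.

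\bibitem{km} M. Keller-Ressel, M.S. M\"uller, {\it A Stefan-type stochastic moving boundary problem}, Stoch. Partial Differ. Equ. Anal. Comput. 4, 746--790, 2016.

\bibitem{kzs} K. Kim, Z. Zheng, R. Sowers, {\it A stochastic Stefan problem}, J. Theoret. Probab. 25, 1040--1080, 2012.

\bibitem{l} G.M. Lieberman, {\it Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{m} A.M. Meirmanov, {\it The Stefan problem}, de Gruyter, 1992.

\bibitem{np} D. Nualart, E. Pardoux, {\it White noise driven quasilinear SPDEs with reflection}, Probab. Theory Relat. Fields 93, 77--89, 1992.

\bibitem{sh} B. Sherman, {\it A general one-phase Stefan problem}, Quart. Appl. Math. 28, 377--382, 1970.

\bibitem{st} E.M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{w} J.B. Walsh, {\it An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, 265--439, Springer, 1986.

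\bibitem{xz} T. Xu, T. Zhang, {\it White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles}, Stochastic Process. Appl. 119, 3453--3470, 2009.

\bibitem{z} Z. Zheng, {\it Stochastic Stefan problems: existence, uniqueness, and modeling of market limit orders}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2012.

\end{thebibliography}
\end{document}
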